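\documentclass{amsart}

\usepackage{microtype}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Ftwo}{{\mathbb{F}_2}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\VR}{\mathrm{VR}}
\newcommand{\Sq}{\mathrm{Sq}}
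\newcommand{\id}{\mathsf{id}}
\newcommand{\ot}{\otimes}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Sharp Gromov--Hausdorff estimates]{Sharp Gromov--Hausdorff estimates \\ from persistent cohomology operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	Given any non-zero Steenrod operation of positive degree, at any prime, we construct pairs of Riemannian metrics on every closed connected manifold of large enough dimension whose Gromov--Hausdorff distance is recovered by that operation with arbitrarily small relative error, although their diameters, Vietoris--Rips persistent homology, and persistent cohomology algebras coincide.
	We also find the optimal constants in Medina-Mardones and Zhou's comparison of real projective spaces with wedges of spheres.
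\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:introduction}

Every stable invariant of metric spaces gives a lower bound for the Gromov--Hausdorff distance.
The best known topological example is the persistent homology of the Vietoris--Rips filtration \cite{CdSO}, which has been refined using cup products \cite{CMSZ, GL, MSZ} and cohomology operations \cite{GL, LMT, MZ}.
Two questions measure the value of such a refinement: by how much can it improve on persistent homology, and how close can it come to the distance it estimates?
We show that, for Steenrod operations on closed Riemannian manifolds, both answers are as good as they could be, and that the same examples witness both.

\medskip More precisely, let \(\theta \colon \rH^\ell(-;\Bbbk) \to \rH^m(-;\Bbbk)\) be a linear cohomology operation over a field \(\Bbbk\).
Its image and kernel along the Vietoris--Rips filtration of a metric space \(\cX\) are persistence modules \(\img_\theta^\VR(\cX)\) and \(\Ker_\theta^\VR(\cX)\).
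Medina-Mardones and Zhou \cite[\S3.6]{MZ} proved that
\begin{equation}\label{eq:stability}
	\di\big(\img_\theta^\VR(\cX),\, \img_\theta^\VR(\cY)\big) \leq 2 \cdot \dgh(\cX,\cY),
\end{equation}
and likewise for kernels, where \(\di\) is the interleaving distance.
Their main application concerns the round \(\rp^n\) of diameter \(\pi\) and the wedge \(\bS_{\rp^n} = \bS^1 \vee \dots \vee \bS^n\) of unit round spheres.

\begin{theorem}[{\cite[\S5.2]{MZ}}]
	Let \(n > 1\).
	Over \(\Ftwo\), for all \(m\) and some \(k\),
	\[
	\di\big(\rH^\VR_m(\rp^n),\, \rH^\VR_m(\bS_{\rp^n})\big) < \frac{\pi}{4},
	\qquad
	\di\big(\img_{\Sq^k}^\VR(\rp^n),\, \img_{\Sq^k}^\VR(\bS_{\rp^n})\big) \geq \frac{\pi}{3}.
	\]
\end{theorem}

These two constants differ by a factor of \(4/3\).
The resulting estimate \(\dgh \geq \pi/6\) is a third of the one given by the diameters, and cup products already yield it \cite{MeZ}.
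Moreover, one of the two spaces is not a manifold, and odd primes are treated only conditionally.

\medskip\noindent\textsc{Sharp estimates.}
Our main result, proven in \S\ref{ss:all_operations}, removes all of these limitations.
We write \(\cA_p\) for the mod \(p\) Steenrod algebra.

\begin{introtheorem}\label{thm:main}
	Let \(p\) be a prime, let \(d \geq 1\) and \(\ell \geq d+2\) be integers, and let \(\cW\) be a closed connected Riemannian manifold of dimension at least \(4d+2\).
	There are Riemannian manifolds \(\cM\) and \(\cN\), diffeomorphic to \(\cW\) and arbitrarily Gromov--Hausdorff close to it, with the following properties.
	\begin{enumerate}
		\item They have the same diameter.
		Over every field,
		\[
		\rH_m^\VR(\cM) \cong \rH_m^\VR(\cN) \quad\text{for all } m,
		\]
		and \(\rH^*(\VR(\cM)) \cong \rH^*(\VR(\cN))\) as persistent graded algebras.
		\item For every non-zero homogeneous \(\theta \in \cA_p\) with \(1 \leq \deg\theta \leq d\), acting on \(\rH^\ell(-;\Fp)\),
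		\[
		\di\big(\img_\theta^\VR(\cM),\, \img_\theta^\VR(\cN)\big) \geq \Big(1 - \frac{1}{\ell-d}\Big) \cdot 2 \cdot \dgh(\cM,\cN) > 0,
		\]
		and the same holds for \(\Ker_\theta^\VR\).
	\end{enumerate}
\end{introtheorem}

For these pairs the diameter, persistent homology, and all invariants of the persistent cohomology algebra give the lower bound \(0\).
The dimension does not depend on \(\ell\), so the factor in (2) can be taken arbitrarily close to \(1\) on a fixed manifold, such as a sphere, a projective space, or a Lens space.
In particular, there is no non-zero Steenrod operation of positive degree for which the constant \(2\) in \eqref{eq:stability} can be lowered uniformly in \(\ell\).
Some restriction on \(\ell\) is needed for (1) and (2) to be compatible, since \(\Sq^d\) is the cup square on \(\rH^d\).

The same construction shows, in \S\ref{ss:generators}, that no finite set of operations can replace the whole Steenrod algebra.

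\begin{introtheorem}\label{thm:generators}
	Let \(q = p^i\) with \(i \geq 0\), and let \(\theta = \rP^q\) if \(p\) is odd and \(\theta = \Sq^{2q}\) if \(p = 2\).
	If \(\dim\cW \geq 4pq+2\) and \(\ell \geq 2q+2\), the conclusions of Theorem~\ref{thm:main} hold for \(\theta\) with the factor \(1 - \frac{1}{\ell-2q}\), and the isomorphism of persistent \(\Fp\)-algebras can be chosen to commute with every Steenrod operation of degree less than \(\deg\theta\).
\end{introtheorem}

\medskip\noindent\textsc{Real projective spaces.}
For the original pair we obtain the optimal constants in \S\ref{ss:rpn}.
Let \(\zeta_n = \arccos\big(\frac{-1}{n+1}\big)\).

\begin{introtheorem}\label{thm:rpn}
	Let \(n > 1\) and take coefficients in \(\Ftwo\).
	\begin{enumerate}
		\item For every \(m\),
		\[
		\di\big(\rH^\VR_m(\rp^n),\, \rH^\VR_m(\bS_{\rp^n})\big) < \frac{\pi}{6}.
		\]
		If \(n \geq 5\), the maximum over \(m\) equals \(\frac{2\pi}{3} - \zeta_n\), which tends to \(\frac{\pi}{6}\).
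		\item For every linear operation \(\theta\) landing in positive degree,
		\[
		\di\big(\img_{\theta}^\VR(\rp^n),\, \img_{\theta}^\VR(\bS_{\rp^n})\big) \leq \frac{\pi}{3},
		\]
		with equality for \(\Sq^1 \colon \rH^1 \to \rH^2\).
	\end{enumerate}
\end{introtheorem}

\medskip The manifolds of Theorem~\ref{thm:main} contain a thin solid torus whose circle fibers are shortened over two polyhedra \(K\) and \(K'\).
These have equal Betti numbers but different Steenrod operations.
In \(\cM\) the shortest fibers lie over \(K\), and in \(\cN\) they lie over \(K'\).
We compute the effect of the shortening exactly at small scales, and we shape the solid torus so that it has no effect on homology at any other scale.
Sharpness comes from the circle: changing its length by \(\delta\) changes distances by at most \(\delta/2\), and moves its \(k^{\mathrm{th}}\) Vietoris--Rips critical value by \(\delta k/(2k+1)\).

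The distance between \(\cM\) and \(\cN\) is small compared to their diameter.
We do not claim that the dimension bounds are optimal, nor that the factor in Theorem~\ref{thm:main} is optimal for a fixed \(\ell\).

\section*{Related work}

\subsection*{Comparisons with persistent homology}

For a torus and a wedge of spheres, \cite{CMSZ} shows that persistent homology gives at most \(3/5\) of the bound obtained from persistent cup-length; see also \cite{MSZ}.
Ginot and Leray \cite[Example~88]{GL} use Steenrod squares to separate finite samples of \(\Sigma\cp^2\) and \(\bS^3 \vee \bS^5\).
As in their example, suspension is what makes cup products ineffective in ours.

Besides \cite{MZ}, the closest results are those of M\'emoli and Zhou \cite{MeZ} on persistent cup-length, category, topological complexity, and zero-divisor cup-length.
By rescaling \(\rp^n\) they obtain bounds exceeding those from both persistent homology and the diameter.
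Using \(\ell^\infty\) and truncated metrics, they also separate pairs with isomorphic persistent homology, including a pair of equal diameter.
These are not pairs of Riemannian manifolds.
We know of no earlier pair of closed Riemannian manifolds that is separated by a persistent cohomology operation and has the same persistent homology at all scales.

\subsection*{Odd primes}

The extension to odd primes proposed in \cite[\S5.1]{MZ} requires the round Lens space of diameter \(\pi\) with fundamental group \(\Z/p\) to have homotopical radius greater than \(\pi/4\).
This fails for every odd \(p\).
Indeed, the fundamental group is generated by a Hopf fiber of length \(4\pi/p\), and trisecting this loop contracts it in \(\VR_r\) for \(r > 4\pi/(3p)\).
The homotopical radius is thus at most \(2\pi/(3p) \leq 2\pi/9\).

\subsection*{Vietoris--Rips techniques}

Our main input is the computation of the Vietoris--Rips complexes of the circle by Adamaszek and Adams \cite{AA}.
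Virk \cite{Virk} showed that suitable closed geodesics imprint parts of this computation on the barcode of an ambient space; we use families of closed geodesics parameterized by a polyhedron.
We also adapt Hausmann's crushings \cite{Hau}, Segal's blow-up of a cover \cite{Seg}, and Rips' contraction argument for hyperbolic groups \cite[III.\(\Gamma\).3]{BH}.
The coning argument of \S\ref{ss:rpn} is in the spirit of the bounds by the spread in \cite{Katz, LMO}.

\section{Persistence and Vietoris--Rips filtrations}\label{s:preliminaries}

This section fixes conventions and states the results we use.

\subsection{Conventions}

\subsubsection{}\label{sss:vr}

The simplices of \(\VR_r(\cX)\) are the finite subsets of \(\cX\) of diameter less than \(r\), and \(\rH_m^\VR(\cX) = \rH_m(\VR(\cX))\).
Homology and cohomology are unreduced unless written with a tilde.
A \emph{homology equivalence} is a map inducing an isomorphism on integral homology.
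It induces isomorphisms on homology and cohomology over every field, compatibly with products and operations.

We repeatedly use \emph{contiguity}: two simplicial maps \(\mu, \mu'\) are homotopic if \(\mu(\sigma) \cup \mu'(\sigma)\) is a simplex for every simplex \(\sigma\).

\subsubsection{}\label{sss:criteria}

If two persistence modules \(E\) and \(E'\) are \(\epsilon\)-interleaved, the structure map of \(E\) between the scales \(r-\epsilon\) and \(r+\epsilon\) factors through \(E'_r\).
Therefore \(\di(E,E') \geq \epsilon_0\) if, for some \(r\), this map has rank greater than \(\dim E'_r\) for all \(0 < \epsilon < \epsilon_0\).

If \(d_1\) and \(d_2\) are metrics on one set \(S\), then
\begin{equation}\label{eq:distortion}
	2 \cdot \dgh\big((S,d_1),(S,d_2)\big) \leq \sup |d_1 - d_2|
\end{equation}
by \cite[Theorem~7.3.25]{BBI}.

\subsubsection{}\label{sss:hausmann}

Riemannian manifolds always carry their geodesic distance.

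\begin{proposition}[{\cite[Theorem~3.5]{Hau}, \cite[Theorem~4.1]{LMO}}]
	For a closed Riemannian manifold \(\cM\) there is \(r_\cM > 0\) such that, for \(0 < r \leq r' < r_\cM\), the inclusion \(\VR_r(\cM) \to \VR_{r'}(\cM)\) is a homotopy equivalence between spaces of the homotopy type of \(\cM\).
\end{proposition}

\subsection{Circles}

\subsubsection{}\label{sss:circle}

Let \(S^1 = \R/\Z\), and let \(V_r(s)\) be the Vietoris--Rips complex at scale \(r\) of \(S^1\) with the geodesic metric of total length \(s\).
Thus \(V_r(s) = V_{r/s}(1)\), and \(V_r(s') \subset V_r(s)\) if \(s \leq s'\).
For \(k \geq 0\) put
\[
\lambda_k = \frac{k}{2k+1}.
\]

\begin{proposition}[{\cite[Theorem~7.4]{AA}}]
	If \(\lambda_k < r \leq r' \leq \lambda_{k+1}\), then \(V_r(1) \simeq \bS^{2k+1}\) and the inclusion \(V_r(1) \to V_{r'}(1)\) is a homotopy equivalence.
\end{proposition}

For \(r \geq 1/2\) the complex \(V_r(1)\) is contractible, since a finite subcomplex is coned off by any point antipodal to none of its vertices.

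\subsubsection{}\label{sss:circle_pairs}

Comparing two lengths gives the following.

\begin{lemma}
	Let \(r > 0\) and \(0 < s \leq c\).
	\begin{enumerate}
		\item The quotient \(V_r(s)/V_r(c)\) is homotopy equivalent to a finite, possibly empty, wedge of spheres of dimension at least \(2\).
		\item Classes of positive degree in \(\rH^*(V_r(s))\) annihilate \(\rH^*(V_r(s), V_r(c))\).
	\end{enumerate}
\end{lemma}

\begin{proof}
	Both claims are clear if \(V_r(c) \to V_r(s)\) is a homotopy equivalence.
	Otherwise \(V_r(c) \simeq \bS^{2j+1}\), and \(V_r(s)\) is contractible or equivalent to \(\bS^{2i+1}\) with \(i > j\).
	The inclusion is then null-homotopic, so the quotient is equivalent to \(V_r(s) \vee \bS^{2j+2}\).
	If \(V_r(s)\) is contractible, (2) is vacuous.
	If not, a product as in (2) has degree greater than \(2i+1\), where the relative cohomology vanishes.
\end{proof}

\section{Warped tubes and their decomposition formula}\label{s:tubes}

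Throughout this section \(n \geq 2\), and \(K, K' \subset \R^n\) are compact polyhedra meeting in a single point \(o\).
We encode them in Riemannian metrics on closed \((n+1)\)-manifolds and determine their contribution to persistent cohomology.

\subsection{Warping functions}

\subsubsection{}\label{sss:cover}

Choose \(n\)-cubes \(D\) and \(\Omega\) with \(K \cup K' \subset D \subset \operatorname{int}\Omega\), and a triangulation of \(\Omega\) by linear simplices in which \(o\), \(K\), \(K'\), and \(D\) are subcomplexes \cite[Chapter~2]{RS}.
Let \(u_v \colon \Omega \to [0,1]\) be the barycentric coordinate of a vertex \(v\).
For a simplex \(\sigma\) with barycenter \(\hat\sigma\), set
\[
U_\sigma = \big\{x \in \Omega \bigm| u_v(x) \geq \tfrac{1}{2n+2} \text{ for every vertex } v \text{ of } \sigma\big\} = \bigcap_{v \in \sigma} U_v.
\]
This compact set contains \(\hat\sigma\) and meets only simplices having \(\sigma\) as a face.
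It is star-shaped about \(\hat\sigma\), because the \(u_v\) are affine on each simplex.

Every point of \(\Omega\) has a barycentric coordinate of at least \(\frac{1}{n+1}\).
By compactness we can therefore fix \(\eta > 0\) such that:
\begin{enumerate}
	\item[(a)] \(\dist(U_\sigma, \tau) > 2\eta\) whenever \(\sigma\) is not a face of the simplex \(\tau\);
	\item[(b)] every subset of \(\Omega\) of diameter less than \(\eta\) lies in some \(U_v\);
	\item[(c)] the closed \(3\eta\)-neighborhood of \(D\) lies in \(\Omega\).
\end{enumerate}
Let \(U_\sigma^+\) be the open \(\eta\)-neighborhood of \(U_\sigma\) in \(\R^n\).
It is also star-shaped about \(\hat\sigma\).

\subsubsection{}\label{sss:warping}

For each simplex \(\tau\), choose a smooth function \(\chi_\tau \colon \R^n \to [0,1]\) with convex sublevel sets that is \(0\) on \(\tau\) and \(1\) at distance at least \(\eta\) from \(\tau\).
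To obtain one, mollify \(\dist(-,\tau)\) to a smooth convex function within \(\eta/4\) of it, and compose with a smooth non-decreasing function equal to \(0\) up to \(\eta/4\) and to \(1\) from \(3\eta/4\) on.
For a subcomplex \(S\) let \(\chi_S\) be the product of the \(\chi_\tau\) over its simplices, with \(\chi_\emptyset = 1\).

A \emph{flag} is a triple \(P = (P_1 \subset P_2 \subset P_3)\) of subcomplexes of \(D\).
Flags are ordered by termwise inclusion.
Given \emph{levels} \(0 < a < b < c < L\), define
\[
f_P = a + (b-a)\chi_{P_1} + (c-b)\chi_{P_2} + (L-c)\chi_{P_3}.
\]
Then \(a \leq f_P \leq L\), and \(f_P = L\) outside the \(\eta\)-neighborhood of \(D\).
If \(P \subset P'\) then \(f_{P'} \leq f_P\).
For a simplex \(\sigma\), let \(w_P(\sigma)\) be \(a\), \(b\), or \(c\) if the first term of \(P\) containing \(\sigma\) is \(P_1\), \(P_2\), or \(P_3\) respectively, and let it be \(L\) if there is no such term.

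\begin{lemma}
	We have \(f_P(\hat\sigma) = w_P(\sigma)\), and \(f_P\) is non-decreasing along every segment from \(\hat\sigma\) to a point of \(U_\sigma^+\).
\end{lemma}

\begin{proof}
	If \(\sigma\) is not a face of \(\tau\), then \(\chi_\tau = 1\) on \(U_\sigma^+\) by (a).
	If it is, then \(\chi_\tau\) attains its minimum \(0\) at \(\hat\sigma\).
	Since its sublevel sets are convex, it is non-decreasing along rays from \(\hat\sigma\).
	Both claims follow.
\end{proof}

\subsection{Tubes and hosts}

\subsubsection{}\label{sss:base}

Fix \(\rho \geq \eta\) such that the closed \(\eta\)-neighborhood of \(\Omega\) lies in the open ball of radius \(\rho\) about the origin, and put \(R = 61\rho\).
Choose a smooth concave function \(h\) on \([0,\infty)\) with \(h(t) = t\) for \(t \leq \rho\), and with \(h' > 0\) and \(h < 2\rho\) everywhere.
Let \(B\) be \(\R^n\) with the metric
\[
g_B = dt^2 + h(t)^2 d\omega^2
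\]
in polar coordinates \((t,\omega)\).
It is complete, it is Euclidean where \(t \leq \rho\), and its sectional curvature is non-negative since \(h'' \leq 0\) and \(0 < h' \leq 1\).

The function \(t^2/2\) has Hessian \(dt^2 + t h h' d\omega^2\).
It is therefore convex, so the maximum of \(t\) on a geodesic segment is attained at an endpoint.
On \(\{t \leq R\}\) this Hessian is at least \(\kappa g_B\) for some \(\kappa \in (0,1]\).
Set
\[
\alpha = \frac{\kappa\eta^2}{2R} < \frac{\eta}{4}
\qquad\text{and}\qquad
L = \frac{\kappa\alpha\eta}{4R} < \eta.
\]
This fixes the top level \(L\).
The levels \(a < b < c\) remain arbitrary until \S\ref{sss:levels}.

\begin{lemma}
	Let \(r \geq \eta\), let \(y \in B\) satisfy \(\eta/4 \leq t(y) \leq R\), and let \(y'\) be obtained by moving \(y\) a distance \(\alpha\) towards the origin.
	If \(t(z) \leq t(y)\) and \(d_B(y,z) \leq r\), then \(d_B(y',z) \leq r - L\).
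\end{lemma}

\begin{proof}
	Let \(s = d_B(y,z)\).
	If \(s > 0\), let \(\psi\) be the angle at \(y\) between the inward radial direction and a minimizing geodesic to \(z\).
	The Hessian bound along this geodesic gives
	\[
	\tfrac12 t(y)^2 \geq \tfrac12 t(z)^2 \geq \tfrac12 t(y)^2 - s\,t(y)\cos\psi + \tfrac12\kappa s^2,
	\]
	so \(\cos\psi \geq \kappa s/(2R)\).
	In non-negative curvature, Toponogov's hinge comparison \cite[Theorem~2.2]{CE} states that \(d_B(y',z)^2 \leq s^2 + \alpha^2 - 2\alpha s\cos\psi\).
	Hence, also when \(s = 0\),
	\[
	d_B(y',z)^2 \leq s^2\Big(1 - \frac{\kappa\alpha}{R}\Big) + \alpha^2 \leq r^2\Big(1 - \frac{\kappa\alpha}{2R}\Big),
	\]
	where we used \(s \leq r\) and \(\alpha \leq \kappa r^2/(2R)\).
	Taking square roots, \(d_B(y',z) \leq r - \kappa\alpha r/(4R) \leq r - L\).
\end{proof}

\subsubsection{}\label{sss:distances}

The \emph{tube} is \(\cT = \{t \leq 100\rho\} \times S^1\) with the metric tensor \(g_B + L^2 d\varphi^2\).
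A \emph{host} is a closed connected Riemannian \((n+1)\)-manifold containing \(\cT\), with this tensor, as a submanifold of codimension zero.

Fix a host.
For a flag \(P\), let \(\cM_P\) be the Riemannian manifold obtained by replacing the tensor on \(\cT\) with
\[
g_B + f_P^2\, d\varphi^2,
\]
and let \(d_P\) be its distance.
The tensor changes only where \(t < \rho\), and \(\cM_\emptyset\) is the host itself.
We extend \(t\) by the constant \(100\rho\) outside \(\cT\), and write \(\bar x \in B\) for the projection of \(x \in \cT\).
The function \(t\) is \(1\)-Lipschitz for every \(d_P\).

\begin{lemma}
	For all flags \(P\) and \(P'\):
	\begin{enumerate}
		\item If \(x, y \in \cT\), then \(d_P(x,y) \leq |t(x) - t(y)| + 7\rho\).
		\item If \(t(x), t(y) \leq R\), then \(d_B(\bar x, \bar y) \leq d_P(x,y) \leq d_B(\bar x, \bar y) + L/2\).
		\item On \(A = \{t \geq 10\rho\}\) we have \(d_P = d_{P'}\).
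		\item Everywhere, \(|d_P - d_{P'}| \leq \frac12 \sup|f_P - f_{P'}|\).
	\end{enumerate}
\end{lemma}

\begin{proof}
	(1) Move radially, then along a level sphere of \(B\), and then along a fiber.
	The last two steps cost at most \(2\pi\rho + L/2 < 7\rho\).

	\smallskip (2) A path from \(x\) to \(y\) leaving \(\cT\) has length at least \(78\rho\), while \(d_P(x,y) \leq 68\rho\) by (1).
	Minimizing geodesics thus stay in \(\cT\), and projecting one to \(B\) gives the first inequality.
	For the second, lift a minimizing geodesic of \(B\), which stays in \(\{t \leq R\}\), and then move along a fiber.

	\smallskip (3) If a minimizing geodesic between points of \(A\) reached \(\{t \leq \rho\}\), it would contain an arc of length at least \(18\rho\) with both ends in \(\{t = 10\rho\}\), contradicting (1).
	It therefore has the same length for all flags.

	\smallskip (4) Let \(\gamma\) be a minimizing geodesic of \(\cM_P\).
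	If it misses \(\{t \leq \rho\}\), it has the same length in \(\cM_{P'}\).
	Otherwise consider its arc between its first and last points in that set.
	By the proof of (2) this arc lies in \(\cT\), so it has the form \((\bar\gamma, \varphi)\).
	Let \(\Delta \in [-\frac12,\frac12]\) represent the difference of the endpoints of \(\varphi\) in \(S^1\), and let \(v = \int|\varphi'| \geq |\Delta|\).
	If \(v > 0\), replace \(\varphi\) with the path having the same initial point and derivative \((\Delta/v)|\varphi'|\).
	The endpoints are unchanged, the length in \(\cM_P\) does not increase, and now \(\int|\varphi'| \leq \frac12\).
	The lengths of the new path in \(\cM_P\) and \(\cM_{P'}\) differ by at most \(\sup|f_P - f_{P'}| \int|\varphi'|\).
	This bounds \(d_{P'} - d_P\), and the claim follows by symmetry.
\end{proof}

\subsubsection{}\label{sss:excision}

Write \(X_r(P) = \VR_r(\cM_P)\), and let \(X_r(P)|S\) be its full subcomplex on a set of vertices \(S\).
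If \(P \subset P'\), then \(d_{P'} \leq d_P\) and \(X_r(P) \subset X_r(P')\).

\begin{lemma}
	Let \(P \subset P'\).
	Suppose that \(r \leq 30\rho\) and \(S = \{t \leq R\}\), or that \(r \leq \eta\) and \(S = \Omega \times S^1\).
	Then the inclusion of pairs
	\[
	\big(X_r(P')|S,\, X_r(P)|S\big) \to \big(X_r(P'),\, X_r(P)\big)
	\]
	is a homology equivalence.
\end{lemma}

\begin{proof}
	A simplex of \(X_r(P')\) not in \(X_r(P)\) has vertices \(x, y\) with \(d_{P'}(x,y) < r \leq d_P(x,y)\).
	A minimizing geodesic of \(\cM_{P'}\) between them contains a point \(z\) where the two tensors differ, so \(\bar z\) is within \(\eta\) of \(D\).
	Every vertex of the simplex is within \(2r\) of \(z\).
	It therefore lies in \(S\), by \(\rho + 2r \leq R\) in the first case and by \S\ref{sss:cover}(c) in the second.
	The two pairs thus have the same relative simplicial chains.
\end{proof}

\subsection{Large scales}\label{ss:large}

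The shape of the tube makes the warping invisible from the scale \(\eta\) on, whatever the rest of the host may be.

\begin{proposition}
	If \(P \subset P'\) and \(r \geq \eta\), then \(X_r(P) \to X_r(P')\) is a homology equivalence.
\end{proposition}

\begin{proof}
	Suppose first that \(r \leq 30\rho\).
	By \S\ref{sss:excision} it suffices to show that \(X_r(P)|\{t \leq R\}\) is contractible for every flag \(P\).
	Let \(F \subset \{t \leq R\}\) be finite, and let \(y \in F\) maximize \(t\).
	If \(t(y) \geq \eta/4\), move \(y\) radially inwards by \(\alpha\) to a point \(y'\).
	For every \(z \in F\) with \(d_P(y,z) < r\), including \(z = y\), the lemmas of \S\ref{sss:base} and \S\ref{sss:distances}(2) give
	\[
	d_P(y',z) \leq r - L + L/2 < r.
	\]
	The inclusion of \(X_r(P)|F\) is therefore contiguous to the map replacing \(y\) with \(y'\).
	This replacement lowers the sum of \(t\) over \(F\) by at least \(\alpha\).
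	After finitely many steps we reach a subset of \(\{t < \eta/4\}\).
	It has diameter less than \(\eta/2 + L/2 < r\), so it spans a simplex.
	Every finite subcomplex of \(X_r(P)|\{t \leq R\}\) is thus null-homotopic in it, which proves contractibility.

	Suppose now that \(r \geq 30\rho\), and fix a point \(x_0\) with \(t(x_0) = 20\rho\).
	We claim that any simplex of \(X_r(P)\) with a vertex \(x \notin A\) remains a simplex when \(x_0\) is added.
	Let \(z\) be any of its vertices.
	If \(t(z) \leq 20\rho\), then \(d_P(x_0,z) \leq 27\rho < r\).
	Otherwise a minimizing geodesic from \(x\) to \(z\) contains a point \(x'\) with \(t(x') = 20\rho\).
	Since \(d_P(x_0,x') \leq 7\rho < d_P(x,x')\), we get \(d_P(x_0,z) < d_P(x,z) < r\), proving the claim.
	Sending all vertices outside \(A\) to \(x_0\) is therefore a simplicial retraction onto \(X_r(P)|A\) that is contiguous to the identity.
	By \S\ref{sss:distances}(3) this subcomplex does not depend on \(P\), which finishes the proof.
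\end{proof}

\subsection{Small scales}

\subsubsection{}\label{sss:crushing}

Over each \(U_\sigma\), only the shortest fiber matters.

\begin{lemma}
	For \(0 < r \leq \eta\), the projection to \(S^1\) induces a homology equivalence
	\[
	X_r(P)|(U_\sigma \times S^1) \to V_r(w_P(\sigma)).
	\]
\end{lemma}

\begin{proof}
	For \(\nu \in [0,1]\) let \(\mu_\nu(x,\varphi) = (\hat\sigma + \nu(x - \hat\sigma), \varphi)\).
	By \S\ref{sss:warping}, this map does not increase the length of paths in \(U_\sigma^+ \times S^1\), and every path of length less than \(r\) starting in \(U_\sigma \times S^1\) stays in that set.
	Hence \(\mu_\nu\) is a simplicial self-map of \(X_r(P)|(U_\sigma \times S^1)\) that does not lengthen edges.
	Applying \(\mu_0\) to paths also shows that the projection is simplicial, since the fiber over \(\hat\sigma\) has length \(w_P(\sigma)\).
	The inclusion of this fiber is a simplicial section of the projection, and the opposite composite is \(\mu_0\).

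	For vertices \(x, y\) of a common simplex,
	\[
	d_P(\mu_\nu x, \mu_{\nu'} y) \leq d_P(x,y) + |\nu - \nu'| \diam\Omega.
	\]
	On any finite subcomplex, \(\mu_\nu\) and \(\mu_{\nu'}\) are thus contiguous once \(|\nu - \nu'|\) is small enough.
	Therefore \(\mu_0\) and \(\mu_1 = \id\) agree on homology.
\end{proof}

\subsubsection{}\label{sss:model}

We assemble these local models into the cellular space
\begin{align*}
	Z_r(P) &= \bigcup\nolimits_{\sigma} \sigma \times V_r(w_P(\sigma)) \\
	&= \big(P_1 \times V_r(a)\big) \cup \big(P_2 \times V_r(b)\big) \cup \big(P_3 \times V_r(c)\big) \cup \big(\Omega \times V_r(L)\big).
\end{align*}

\begin{proposition}
	For \(0 < r \leq \eta\) there are homology equivalences
	\[
	X_r(P)|(\Omega \times S^1) \longleftarrow Y_r(P) \longrightarrow Z_r(P),
	\]
	natural in \(r\) and \(P\).
	Consequently, for \(P \subset P'\) the pairs \((X_r(P'), X_r(P))\) and \((Z_r(P'), Z_r(P))\) are joined by a natural zigzag of homology equivalences.
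\end{proposition}

\begin{proof}
	Define the subcomplex
	\[
	Y_r(P) = \bigcup\nolimits_\sigma \sigma \times \big(X_r(P)|(U_\sigma \times S^1)\big) \subset \Omega \times X_r(P).
	\]
	The left map is the second projection.
	The right map is the identity on the first factor and the map of \S\ref{sss:crushing} on the second.
	Both commute with the inclusions obtained by enlarging \(r\) or \(P\).

	If \(\sigma\) is a face of \(\tau\), then \(U_\tau \subset U_\sigma\) and \(w_P(\sigma) \leq w_P(\tau)\).
	The fibers of \(Y_r(P)\) and \(Z_r(P)\) over the interior of \(\sigma\) are therefore \(X_r(P)|(U_\sigma \times S^1)\) and \(V_r(w_P(\sigma))\).
	Filter both spaces by the skeleta of \(\Omega\).
	On successive quotients the right map is a wedge of suspensions of the maps of \S\ref{sss:crushing}, with disjoint base points added.
	It is a homology equivalence by the five lemma.

	Now let \(\xi\) be a simplex of \(X_r(P)|(\Omega \times S^1)\).
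	Its vertices project to a subset of \(\Omega\) of Euclidean diameter less than \(\eta\).
	The set of \(v\) such that \(U_v\) contains this subset is non-empty by \S\ref{sss:cover}(b).
	It spans a simplex of \(\Omega\), since the corresponding \(u_v\) are positive at a common point.
	That simplex is the fiber of the left map over the interior of \(\xi\).
	As it is contractible, filtering by the skeleta of the target shows in the same way that the left map is a homology equivalence.

	The last assertion follows from the five lemma and \S\ref{sss:excision}.
\end{proof}

\subsection{Decomposition formula}\label{ss:decomposition}

Consider the flags
\begin{align*}
	P^- &= (o, o, D), & P^K &= (K, K \cup K', D), \\
	P^+ &= (D, D, D), & P^{K'} &= (K', K \cup K', D).
\end{align*}
The manifolds we compare are
\[
\cM = \cM_{P^K} \qquad\text{and}\qquad \cN = \cM_{P^{K'}}.
\]
Over a given field, define graded persistence modules by
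\[
C_r = \rH^*(X_r(P^+))
\qquad\text{and}\qquad
Q^s_r = \rH^*(V_r(s), V_r(c)) \quad\text{for } s \in \{a,b\}.
\]

\begin{theorem}
	Over every field there are isomorphisms of graded persistence modules
	\begin{align*}
		\rH^*(\VR(\cM)) &\cong C \oplus \big(\tH^*(K) \ot Q^a\big) \oplus \big(\tH^*(K') \ot Q^b\big), \\
		\rH^*(\VR(\cN)) &\cong C \oplus \big(\tH^*(K') \ot Q^a\big) \oplus \big(\tH^*(K) \ot Q^b\big),
	\end{align*}
	and analogous ones in homology.
	Moreover:
	\begin{enumerate}
		\item The inclusion of \(C\) is a map of unital algebras, and the other two summands are annihilated by every class of positive degree.
		\item Over \(\Fp\), any \(\theta \in \cA_p\) acts as \(\theta \oplus (\theta \ot \id) \oplus (\theta \ot \id)\).
	\end{enumerate}
\end{theorem}

\begin{proof}
	By symmetry it suffices to treat \(\cM\).
	We first show that the composite
	\[
	X_r(P^-) \subset X_r(P^K) \subset X_r(P^+)
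	\]
	is a homology equivalence for every \(r > 0\).
	For \(r \geq \eta\) this is \S\ref{ss:large}.
	For \(r \leq \eta\) it follows from \S\ref{sss:model}, because
	\[
	Z_r(P^+)/Z_r(P^-) = D \wedge \big(V_r(a)/V_r(c)\big)
	\]
	and \(D\) contracts to its base point \(o\).
	Restriction from \(X_r(P^+)\) thus splits the long exact sequence of the pair \((X_r(P^K), X_r(P^-))\), and
	\[
	\rH^*(\VR_r(\cM)) \cong C_r \oplus J_r
	\qquad\text{with}\qquad
	J_r = \rH^*\big(X_r(P^K), X_r(P^-)\big).
	\]
	The inclusions of both summands are induced by maps of pairs, so they are natural in \(r\) and preserve products and operations.

	For \(r \geq \eta\) we have \(J_r = 0\) by \S\ref{ss:large}, and \(Q^a_r = Q^b_r = 0\) since \(c < \eta\).
	For \(r \leq \eta\), \S\ref{sss:model} identifies \(J_r\) with the reduced cohomology of
	\begin{equation}\label{eq:quotient}
		Z_r(P^K)/Z_r(P^-) = \Big(K \wedge \big(V_r(a)/V_r(c)\big)\Big) \vee \Big(K' \wedge \big(V_r(b)/V_r(c)\big)\Big),
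	\end{equation}
	where we used \(K \cap K' = o\).
	As \(K\) and \(K'\) are finite complexes, the K\"unneth theorem gives the stated decomposition, naturally in \(r\).
	The same argument applies in homology.

	By \S\ref{sss:circle_pairs}(1), operations of positive degree vanish on \(Q^a\) and \(Q^b\).
	The Cartan formula then gives (2).

	By the same lemma, \eqref{eq:quotient} has the homotopy type of a suspension, so \(J_r \cdot J_r = 0\).
	It remains to show that a class of positive degree in \(C_r\) annihilates \(J_r\) for \(r \leq \eta\).
	By the naturality in \S\ref{sss:model}, such a class acts on \(J_r\) through a class on \(Z_r(P^+)\).
	The latter acts on the two summands of \(J_r\) through its restrictions to \(K \times V_r(a)\) and \(K' \times V_r(b)\).
	Both restrictions factor through \(D \times V_r(a)\), and \(D\) is contractible, so they are pulled back from \(V_r(a)\) and \(V_r(b)\) respectively.
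	They act as zero by \S\ref{sss:circle_pairs}(2).
\end{proof}

\section{Gromov--Hausdorff estimates}\label{s:estimates}

We now choose the host, the levels, and the polyhedra, proving Theorems~\ref{thm:main} and~\ref{thm:generators}.
The last subsection proves Theorem~\ref{thm:rpn} and is independent of the others.

\subsection{General estimates}

\subsubsection{}\label{sss:host}

We write \(s\cX\) for the space \(\cX\) with all distances multiplied by \(s\).

\begin{lemma}
	Let \(\cW\) be a closed connected Riemannian \((n+1)\)-manifold and \(\epsilon > 0\).
	There are a host diffeomorphic to \(\cW\) and a number \(s > 0\) such that, for all levels \(a < b < c < L\) and all flags \(P\),
	\[
	\dgh(s\cM_P, \cW) < \epsilon
	\qquad\text{and}\qquad
	\diam\cM_P = \diam\cM_\emptyset.
	\]
\end{lemma}

\begin{proof}
	Embed \(\cT\) in the interior of the closed unit ball \(\bB \subset \R^{n+1}\) as a tubular neighborhood of a circle.
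	Extend its tensor to a Riemannian metric \(g\) on \(\bB\) that is Euclidean near \(\partial\bB\).
	Choose a small closed ball \(\bB' \subset \bB\) disjoint from \(\cT\) and \(\partial\bB\), and let \(\Lambda\) be the intrinsic diameter of \(\bB \setminus \operatorname{int}\bB'\).
	By enlarging \(g\) in the interior of \(\bB'\), we arrange that the center \(x_*\) of \(\bB'\) is at distance greater than \(\Lambda\) from \(\partial\bB\).
	Let \(\Lambda' \geq 2\) bound the intrinsic diameter of \((\bB,g)\).
	Since \(f_P \leq L\), the bound remains valid after warping.

	After a \(C^0\)-small change of its tensor, which changes distances arbitrarily little, we may assume that \(\cW\) contains a Euclidean ball.
	For small \(s\), replace the concentric ball of radius \(s\) with \((\bB, s^2 g)\).
	Dividing all distances by \(s\) then gives a host.
	Rerouting paths between their first and last points in the ball shows that the distances of \(s\cM_P\) and \(\cW\) differ by at most \(s\Lambda'\).
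	For \(s\) small enough this proves the first claim, and also gives \(\diam\cM_\emptyset > \Lambda'\).

	Let \(x\) and \(y\) realize the diameter of \(\cM_\emptyset\), and suppose \(x \in \cT\).
	Then \(y \notin \bB\).
	If \(y'\) is the first point of \(\partial\bB\) on a minimizing geodesic from \(x_*\) to \(y\), then
	\[
	d_\emptyset(x_*,y) > \Lambda + d_\emptyset(y',y) \geq d_\emptyset(x,y),
	\]
	which is impossible.
	So \(x\) and \(y\) both lie outside \(\cT\), and \(d_P(x,y) = d_\emptyset(x,y)\) by \S\ref{sss:distances}(3).
	Since \(d_P \leq d_\emptyset\) everywhere, the diameters agree.
\end{proof}

\subsubsection{}\label{sss:levels}

Fix a host and an integer \(k \geq 1\).
Let \(r_0\) be the constant of \S\ref{sss:hausmann} for the host, which does not depend on \(a\), \(b\), or \(c\).
Choose \(0 < a < \min\{r_0, L/2\}\).
Then choose \(\delta > 0\) so small that \(b = a + \delta\) and \(c = a + 2\delta\) satisfy
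\[
c < \min\{r_0, L/2\},
\qquad
c\lambda_{k-1} < a\lambda_k,
\qquad
c\lambda_k < a\lambda_{k+1}.
\]
The interval \(I = (a\lambda_k, c\lambda_k)\) has midpoint \(r_* = b\lambda_k\) and length \(2\delta\lambda_k\).
We call a persistence module \emph{constant on \(I\)} if it is finite-dimensional on \(I\) and its structure maps within \(I\) are isomorphisms.

\begin{lemma}
	The modules \(C\) and \(Q^a\) are constant on \(I\).
	There, \(Q^a\) has dimension one in degrees \(2k\) and \(2k+1\) and vanishes in all others.
	Moreover, \(Q^b_{r_*} = 0\).
\end{lemma}

\begin{proof}
	For \(r \in I\) we have
	\[
	r/L \in (\lambda_0, \lambda_1], \qquad r/c \in (\lambda_{k-1}, \lambda_k], \qquad r/a \in (\lambda_k, \lambda_{k+1}].
	\]
	By \S\ref{sss:circle}, the spaces \(V_r(L)\), \(V_r(c)\), and \(V_r(a)\) are equivalent to \(\bS^1\), \(\bS^{2k-1}\), and \(\bS^{2k+1}\), and their structure maps within \(I\) are homotopy equivalences.
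	This proves the claims about \(Q^a\).
	Both \(r_*/c\) and \(r_*/b\) lie in \((\lambda_{k-1},\lambda_k]\), so \(Q^b_{r_*} = 0\).

	By \S\ref{sss:model},
	\[
	\rH^*\big(X_r(P^+), X_r(\emptyset)\big) \cong \rH^*\big(D \times V_r(a),\, D \times V_r(L)\big),
	\]
	which is constant on \(I\).
	So is \(\rH^*(X_r(\emptyset))\), because \(c < r_0\).
	The long exact sequence of the pair and the five lemma show that \(C\) is constant on \(I\).
\end{proof}

\subsubsection{}\label{sss:comparison}

With these levels, we compare the manifolds \(\cM\) and \(\cN\) of \S\ref{ss:decomposition}.

\begin{theorem}
	Suppose that \(K\) and \(K'\) have the same Betti numbers over every field.
	\begin{enumerate}
		\item Over every field, \(\VR(\cM)\) and \(\VR(\cN)\) have isomorphic persistent homology and isomorphic persistent cohomology algebras.
		Each graded linear isomorphism \(\tH^*(K;\Fp) \to \tH^*(K';\Fp)\) induces an isomorphism of these algebras, which commutes with every Steenrod operation with which the linear isomorphism commutes.
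		\item Let \(\theta \in \cA_p\) be homogeneous, zero on \(\tH^*(K';\Fp)\), and non-zero on \(\tH^j(K;\Fp)\).
		If \(\theta\) acts on \(\rH^\ell\) with \(\ell - j \in \{2k, 2k+1\}\), then
		\[
		\di\big(\img_\theta^\VR(\cM),\, \img_\theta^\VR(\cN)\big) \geq \frac{2k}{2k+1} \cdot 2 \cdot \dgh(\cM,\cN) > 0,
		\]
		and the same holds for \(\Ker_\theta^\VR\).
	\end{enumerate}
\end{theorem}

\begin{proof}
	(1) Given a graded linear isomorphism \(\phi \colon \tH^*(K) \to \tH^*(K')\), take \(\id \oplus (\phi \ot \id) \oplus (\phi^{-1} \ot \id)\) in the decomposition of \S\ref{ss:decomposition}.
	The description there of products and operations gives the claimed compatibilities.
	Homology is treated in the same way.

	\smallskip (2) For \(r \in I\), let \(i\) and \(z\) be the dimensions of the image and kernel of \(\theta\) on the degree \(\ell\) part of \(C_r\).
	Let \(u\) be the dimension of the degree \(\ell\) part of \(\tH^*(K) \ot Q^a_r\), which is also that of \(\tH^*(K') \ot Q^a_r\).
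	Let \(v\) be the rank of \(\theta \ot \id\) on the former; its rank on the latter is zero.
	By \S\ref{sss:levels} these numbers are finite and independent of \(r\), and \(v > 0\) because \(Q^a_r\) is non-zero in degree \(\ell - j\).

	We now apply \S\ref{ss:decomposition}, using \(Q^b_{r_*} = 0\).
	Every structure map of \(\img_\theta^\VR(\cM)\) within \(I\) has rank at least \(i + v\), whereas
	\[
	\dim\img_\theta^\VR(\cN)_{r_*} = i.
	\]
	Every structure map of \(\Ker_\theta^\VR(\cN)\) within \(I\) has rank at least \(z + u\), whereas
	\[
	\dim\Ker_\theta^\VR(\cM)_{r_*} = z + u - v.
	\]
	By \S\ref{sss:criteria}, both interleaving distances are at least \(\delta\lambda_k\).
	In particular \(\dgh(\cM,\cN) > 0\) by \eqref{eq:stability}.

	On the other hand, \(|f_{P^K} - f_{P^{K'}}| = \delta\,|\chi_K - \chi_{K'}| \leq \delta\).
	Then \S\ref{sss:distances}(4) and \eqref{eq:distortion} give \(2 \cdot \dgh(\cM,\cN) \leq \delta/2\).
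	Since \(\delta\lambda_k = \frac{2k}{2k+1} \cdot \frac{\delta}{2}\), the inequality follows.
\end{proof}

\subsection{All operations of bounded degree}\label{ss:all_operations}

\subsubsection{}\label{sss:polyhedra}

One pair of complexes serves for all operations of degree at most \(d\).

\begin{lemma}
	For every prime \(p\) and \(d \geq 1\) there are finite connected simplicial complexes \(K\) and \(K'\) of dimension at most \(2d\), with the same Betti numbers over every field, such that every non-zero homogeneous \(\theta \in \cA_p\) with \(1 \leq \deg\theta \leq d\) is non-zero on \(\tH^d(K;\Fp)\) and zero on \(\tH^*(K';\Fp)\).
\end{lemma}

\begin{proof}
	Let \(E_j\) be an Eilenberg--MacLane space of type \((\Z/p, j)\) with finite skeleta, and let \(\iota_j\) be its fundamental class.
	By the Freudenthal suspension theorem, \(\Sigma E_j \to E_{j+1}\) is \((2j+1)\)-connected, so it is injective on cohomology in degrees at most \(2j+1\).
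	For \(j \geq d \geq \deg\theta\), the vanishing of \(\theta(\iota_j)\) thus implies that of \(\theta(\iota_{j+1})\).
	Since \(\theta \neq 0\), we conclude that \(\theta(\iota_d) \neq 0\).
	Let \(K\) be the \(2d\)-skeleton of \(E_d\).
	Restriction to \(K\) is injective in degrees at most \(2d\), so \(\theta\) is non-zero on \(\tH^d(K;\Fp)\).

	Decompose each \(\tH_i(K;\Z)\) into cyclic groups.
	Let \(K'\) be the wedge having a sphere \(\bS^i\) for each summand \(\Z\) and, for each summand \(\Z/q\), a sphere \(\bS^i\) with an \((i+1)\)-cell attached by a map of degree \(q^2\).
	Since \(\rH_{2d}(K;\Z)\) is free, \(\dim K' \leq 2d\).
	The Betti numbers agree by the universal coefficient theorem.
	Each wedge summand has reduced cohomology in at most two consecutive degrees, and its Bockstein vanishes because \(p^2\) divides \(q^2\) whenever \(p\) does.
	All operations of positive degree therefore vanish on \(K'\).

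	Finally, replace \(K\) and \(K'\) with homotopy equivalent finite simplicial complexes of the same dimension \cite[Theorem~2C.5]{Hat}.
\end{proof}

\subsubsection{}\label{sss:proof_main}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let \(n = \dim\cW - 1 \geq 4d+1\), and take \(K\) and \(K'\) from \S\ref{sss:polyhedra}.
	Placing the vertices of \(K \vee K'\) in general position embeds it linearly in \(\R^n\).
	Construct the tube as in \S\ref{s:tubes}, and choose the host and \(s\) as in \S\ref{sss:host}.
	Then choose the levels as in \S\ref{sss:levels} for \(k = \lfloor(\ell - d)/2\rfloor \geq 1\).
	The theorem of \S\ref{sss:comparison} applies with \(j = d\), and
	\[
	\frac{2k}{2k+1} \geq 1 - \frac{1}{\ell-d}.
	\]
	Its conclusions are unchanged when both manifolds are rescaled by \(s\), so \(s\cM\) and \(s\cN\) have all the required properties.
\end{proof}

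\subsection{Generators of the Steenrod algebra}\label{ss:generators}

To isolate one generator we use a stunted projective space.

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
	Let \(e = q(p-1)\), so that \(\deg\theta = 2e\).
	Let \(K\) and \(K'\) be finite simplicial complexes of dimension \(2pq\) homotopy equivalent to
	\[
	\cp^{pq}/\cp^{q-1}
	\qquad\text{and}\qquad
	\Sigma^{2q}(\cp^e_+)
	\]
	respectively.
	Both spaces have, besides the base point, exactly one cell in each dimension \(2q + 2j\) with \(0 \leq j \leq e\).
	Their Betti numbers thus agree over every field.

	Let \(x\) generate \(\rH^2(\cp^\infty;\Fp)\), and define \(\phi \colon \tH^*(K;\Fp) \to \tH^*(K';\Fp)\) by \(\phi(x^{q+j}) = \Sigma^{2q}x^j\).
	Write \(\rP\) for the total reduced power, or for the total square if \(p = 2\).
	Since \(q\) is a power of \(p\),
	\[
	\rP(x^{q+j}) = x^q(1 + x^{p-1})^q\,\rP(x^j) = x^q(1 + x^e)\,\rP(x^j).
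	\]
	Hence \(\phi\) commutes with all components of \(\rP\) of degree less than \(2e\).
	The Bockstein vanishes on both spaces, so \(\phi\) commutes with every element of \(\cA_p\) of degree less than \(2e\).

	On \(K\) we have \(\theta(x^q) = x^{pq} \neq 0\).
	On \(K'\) the operation \(\theta\) vanishes, since \(\theta(1) = 0\) and \(\dim\cp^e = 2e\).
	We conclude as in \S\ref{sss:proof_main}, now with \(n \geq 4pq+1\) and with \(2q\) in place of \(d\), using \(\phi\) in \S\ref{sss:comparison}(1).
\end{proof}

\subsection{Real projective spaces}\label{ss:rpn}

\subsubsection{}\label{sss:late_bars}

In \cite{MZ}, the death of a bar born at a positive scale is bounded by the diameter \(\pi\) of the sphere or projective space it comes from.
Such bars in fact die earlier.

\begin{lemma}
	Let \(\cX\) be a compact geodesic space of diameter \(\pi\), and let \(0 < r < \pi\).
	The inclusion \(\VR_r(\cX) \to \VR_{r'}(\cX)\) is null-homotopic in each of the following cases:
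	\begin{enumerate}
		\item \(r' > r + \frac23(\pi - r)\);
		\item \(\cX\) is a unit round sphere, \(r \geq \frac{\pi}{3}\), and \(r' > r + \frac12(\pi - r)\).
	\end{enumerate}
\end{lemma}

\begin{proof}
	Fix \(x_0 \in \cX\), and let \(\epsilon = (\pi - r)/3\) in case (1) and \(\epsilon = (\pi - r)/2\) in case (2).
	In both cases \(r' > \pi - \epsilon\).
	Let \(\mu\) fix every point within \(\pi - \epsilon\) of \(x_0\), and move every other point along a minimizing geodesic towards \(x_0\) until its distance from \(x_0\) is \(\pi - \epsilon\).
	No point moves by more than \(\epsilon\).

	Let \(\sigma\) be a simplex of \(\VR_r(\cX)\).
	In case (1), \(\sigma \cup \mu(\sigma)\) has diameter at most \(r + 2\epsilon = \pi - \epsilon\).
	In case (2), the images of two points that both move lie within \(\epsilon\) of the antipode of \(x_0\), so this diameter is at most \(\max\{r + \epsilon, 2\epsilon\} = \pi - \epsilon\).
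	As maps into \(\VR_{r'}(\cX)\), the inclusion is thus contiguous to \(\mu\), and \(\mu\) is contiguous to the constant map \(x_0\).
\end{proof}

\subsubsection{}

We use the following description of the barcodes over \(\Ftwo\) in degree \(m \geq 1\), from \cite[\S4.3 and \S4.6]{MZ}.
The barcode of \(\rp^n\) has one bar \((0,\frac{2\pi}{3}]\) if \(m \leq n\), and all of its other bars are born no earlier than \(\frac{2\pi}{3}\).
The barcode of \(\bS_{\rp^n}\) is the union of those of \(\bS^1, \dots, \bS^n\).
It has one bar \((0,\zeta_m]\) if \(m \leq n\), and all of its other bars are born no earlier than \(\zeta_n\).
No bar extends beyond \(\pi\).
The sequence \(\zeta_n\) decreases from \(\zeta_1 = \frac{2\pi}{3}\) to the limit \(\frac{\pi}{2}\).
The modules involved are q-tame, so their interleaving distance equals the bottleneck distance of their barcodes \cite[Theorem~5.14]{CdSGO}.

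\begin{proof}[Proof of Theorem~\ref{thm:rpn}]
	(1) The modules agree for \(m = 0\), so let \(m \geq 1\).
	Apply \S\ref{sss:late_bars} with \(r\) decreasing to the birth of a bar.
	It follows that the bars not born at \(0\) have length at most \(\frac{2\pi}{9}\) for \(\rp^n\), and at most \(\frac{\pi - \zeta_n}{2}\) for \(\bS_{\rp^n}\).
	Match the two bars born at \(0\), if present, and leave all others unmatched.
	This gives
	\[
	\di\big(\rH^\VR_m(\rp^n),\, \rH^\VR_m(\bS_{\rp^n})\big) \leq \max\Big\{\frac{2\pi}{3} - \zeta_n,\ \frac{\pi - \zeta_n}{4},\ \frac{\pi}{9}\Big\} < \frac{\pi}{6}.
	\]
	The first term is the largest whenever \(\zeta_n \leq \frac{5\pi}{9}\).
	This holds for \(n \geq 5\), since \(-\cos\frac{5\pi}{9} = \sin\frac{\pi}{18} > \frac13\sin\frac{\pi}{6} = \frac16\).

	For the reverse inequality take \(m = n\).
	In any matching, the bar \((0,\frac{2\pi}{3}]\) is matched to \((0,\zeta_n]\), or to a bar born no earlier than \(\zeta_n\), or to nothing.
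	The cost is respectively at least \(\frac{2\pi}{3} - \zeta_n\), \(\zeta_n\), or \(\frac{\pi}{3}\), and the first of these numbers is the smallest.

	\smallskip (2) By the proof of (1), every bar of either space in positive degree has length at most \(\frac{2\pi}{3}\).
	Structure maps over longer intervals therefore vanish in homology, hence in cohomology, and hence on the submodules \(\img_\theta^\VR\).
	The zero maps thus form an \(\epsilon\)-interleaving for every \(\epsilon > \frac{\pi}{3}\).
	The matching lower bound for \(\Sq^1\) is that of \cite[\S5.2]{MZ}.
\end{proof}

\end{document}
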